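\documentclass[aps,prb,amsmath,amssymb]{revtex4}
\begin{document}

\title{Fidelity Susceptibility of the Sub-Ohmic Spin-Boson Model:
Exact Exponent and Universal Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously how the ground-state fidelity susceptibility $\chi_F$
of the spin-boson model diverges when the transition is approached from the
delocalized phase. The bath is continuous and the tunneling is arbitrary. For
bath exponents $s<1/2$ we prove $\chi_F\simeq A(s)(\alpha_c-\alpha)^{-2}$, with
an explicit amplitude that depends on $s$ alone. For every $0<s<1$ we prove that
$\int\sqrt{\chi_F}\,d\alpha$ diverges at least like a logarithm and at most like
a power of a logarithm. In this integrated sense the exponent equals $2$ in the
whole sub-Ohmic range, including the regime where mean-field theory fails.
\end{abstract}
\maketitle

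A two-level system coupled to a bath of oscillators, the spin-boson
model~\cite{Leg}, is the standard setting for quantum dissipation. If the
spectral function behaves as $\omega^s$ with $0<s<1$, increasing the dissipation
strength $\alpha$ drives a quantum phase transition from a delocalized to a
localized phase~\cite{SD,Bulla}. Numerical studies find mean-field magnetic
exponents for $s<1/2$ and nonclassical ones for $s>1/2$~\cite{Winter,Fehske,Shen}.

The ground-state fidelity~\cite{Zanardi} detects such a transition without an
order parameter. Zhang, Chen and Wang~\cite{ZCW} computed it for a bath of 16
modes. For $s<1/2$ they fitted $\chi_F\propto|\alpha-\alpha_c|^{-1}$ on the
localized side, and they proposed that the fidelity and magnetic susceptibilities
share their exponent. Later numerical work used $\chi_F$, or the quantum Fisher
information, to locate impurity transitions~\cite{Wang,Parlato}. A scaling
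argument~\cite{scaling} suggests the exponent $2-d\nu$ in $d$ space dimensions,
hence $2$ for an impurity, and this value occurs in models with a single soft
mode~\cite{Rabi}. Rigorous work on the continuous bath has dealt with the
existence of the transition and of the ground state~\cite{SD,Spohn,HHS,BHKP}.
We know of no proof of the exponent of $\chi_F$ for any $s$, and of no
determination of its amplitude.

In this paper we obtain the exponent and the amplitude for $s<1/2$, and the
exponent in integrated form for all $s<1$. We neither discretize the bath nor
assume scaling. The tools are correlation inequalities for the imaginary-time
path of the spin.

With the cutoff frequency as the unit of energy, the Hamiltonian is
\begin{equation}
H=-\frac\Delta2\sigma_x+\sum_n\omega_na_n^\dagger a_n
+\frac{\sigma_z}2\sum_n\lambda_n(a_n^\dagger+a_n),\qquad
\sum_n\lambda_n^2\delta(\omega-\omega_n)=2\alpha\omega^s\quad(0<\omega<1),
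\end{equation}
where $\Delta>0$ and the modes form a continuum. Let $G(t)$ be the
imaginary-time autocorrelation of $\sigma_z$. Up to a constant factor,
$\chi=\int G\,dt$ is the magnetic susceptibility. We define $\alpha_c$ as the
coupling at which $\chi$ first diverges and put $\delta=\alpha_c-\alpha$. For
$\delta>0$ there is a unique ground state $\Omega_\alpha$. The fidelity and its
susceptibility are
\[
F(\alpha,\alpha')=|\langle\Omega_\alpha|\Omega_{\alpha'}\rangle|,\qquad
\chi_F(\alpha)=\lim_{\alpha'\to\alpha}\frac{2[1-F(\alpha,\alpha')]}{(\alpha'-\alpha)^2}.
\]
Our first result is that, for $0<s<1/2$ and every $\Delta$,
\begin{equation}\label{main1}
\lim_{\delta\downarrow0}\delta^2\chi_F=A(s)
=\frac14\int_0^\infty\frac{x\tanh(\pi sx/2)}{\sinh^2(\pi x)}\,dx .
\end{equation}
The second concerns the Fubini--Study length of the curve of ground states. For
$0<s<1$, every $\Delta$ and small $\delta>0$,
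\begin{equation}\label{main2}
c\ln\frac1\delta\;\le\;\int_0^\alpha\sqrt{\chi_F(\alpha')}\,d\alpha'\;\le\;
C\Big(\ln\frac1\delta\Big)^{4+10/(1-s)} .
\end{equation}
Here and below $c,C>0$, and the constants implied by $\lesssim$, depend only on
$s$ and $\Delta$.

We begin with the path representation. Let $X_t=\pm1$ flip at rate $\Delta/2$ on
a finite interval with free ends, and weight it by
$\exp(\frac12\iint JXX+\int hX)$ with $J\ge0$. Integrating out the bath gives
$J=\alpha W(t-u)$, where
\begin{equation}
W(t)=\frac12\int_0^1\omega^se^{-\omega|t|}d\omega\asymp(1+|t|)^{-1-s},
\qquad \int W=\frac1s .
\end{equation}
This model is the limit of ferromagnetic chains of spacing $\varepsilon$ with an
extra nearest-neighbor bond whose hyperbolic tangent is
$e^{-\Delta\varepsilon}$~\cite{SD,BHKP}. We derive identities on finite intervals
and extend them to the line by monotone and dominated convergence. Products of
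kernels denote composition, $\|\cdot\|$ is the largest row integral of the
absolute value, and $\langle\cdot\,;\cdot\rangle$ is a covariance. The symbol $G$
always refers to zero field. Five known inequalities pass to the continuum limit.

(a) For $h\ge0$, correlations are nonnegative and increase with $J$ and $h$. The
modulus of a correlation in a field $h$ is at most its value in the field
$|h|$~\cite{FV}.

(b) At $h=0$, the function
$u_4=\langle X_xX_z;X_aX_b\rangle-G(x,a)G(z,b)-G(x,b)G(z,a)$ is
nonpositive~\cite{Leb} and nonincreasing in $J$~\cite{CJN}. If $J$ is increased
along a kernel $V\ge0$, then $G$ changes at the rate $GVG+R$, where
$R(x,z)=\frac12\iint V(a,b)\,u_4\,da\,db\le0$.

(c) The Aizenman--Graham inequality~\cite{AG,Bj} takes the form~\cite{note}
\[
|R|\le\Theta\,\sup_v(GVG)(v,v),\qquad
\Theta=G+J\!\cdot\!\partial_JG-2\Delta\partial_\Delta G,\qquad
\|\Theta\|\lesssim\|G\|^2 .
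\]

(d) For $J=\alpha W$, the Simon--Lieb inequality~\cite{SL,note} gives
$G\le G1_{[-r,r]}+\Pi*G$. The measure $\Pi$ has atoms of mass $G(r)$ at $\pm r$
and density $\alpha W*(G1_{[-r,r]})$ outside $[-r,r]$.

(e) The Ding--Song--Sun inequality~\cite{DSS} holds for any real field and any
pinned spins. It implies that an additional field $k$ changes
$\langle X_t\rangle$ by at most $(G|k|)(t)$, and that reversing a spin pinned at
$x$ changes it by at most $2G(t,x)$. In particular $\int kX$ is sub-Gaussian about
its mean, with variance parameter $\iint|k|G|k|$.

By (b), $\partial_\alpha\chi\le\chi^2/s$. Hence $\alpha_c>0$ and
$\chi\ge s/\delta$. Let $|0\rangle$ be the ground state at $\alpha=0$, and put
$g=\sqrt\alpha$. Up to a constant, $\langle0|e^{-TH(g)}e^{-TH(g')}|0\rangle$ is
the partition function $Z_T(g,g')$ on $[-T,T]$ with
$J=\lambda(t)\lambda(u)W(t-u)$, where $\lambda=g$ for $t<0$ and $\lambda=g'$ for
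$t>0$. The weight of the ground state in $|0\rangle$ is the limiting ratio of the
partition functions without and with the couplings across $t=0$, and a ground
state is unique when it exists~\cite{BHKP}. By Jensen's inequality this ratio is
at least $\exp[-\alpha\int_0^\infty tW(t)G(t)dt]$, which is positive for
$\chi<\infty$. So $e^{-TH}|0\rangle$, normalized, converges to $\Omega_\alpha$.
The spectral representation then shows that $G$ decreases with $|t|$.

The fidelity is governed by $K=\partial_g\partial_{g'}\ln Z_T$, that is,
\[
K=\iint_{t<0<u}W(t-u)G(t,u)+\iint_{t<0<t'}\iint du\,du'\,
\lambda(u)\lambda(u')W(t-u)W(t'-u')\langle X_tX_u;X_{t'}X_{u'}\rangle .
\]
By (a) and (b), $K$ is bounded by integrals
$\int_0^\infty\tau f_1(\tau)f_2(\tau)d\tau\le\|f_1\|\|f_2\|$. Here $f_1,f_2$ are
even decreasing convolutions of $W$ with the $G$ of the larger coupling. On
differentiating $K$, the derivative of $u_4$ is nonpositive and that of $G$ is at
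most $CGWG$. With $\chi$ taken at the larger coupling, we get
\begin{equation}\label{Kb}
0\le K\lesssim\chi^2,\qquad \partial_gK\le C\chi^3,\qquad\partial_{g'}K\le C\chi^3 .
\end{equation}
By (b) the two- and four-point functions are locally Lipschitz in $g,g'$. So $K$
has a continuous limit as $T\to\infty$, and
\begin{equation}\label{FK}
-2\ln F(\alpha,\alpha')=\int_g^{g'}\!\!\int_g^{g'}K(g_1,g_2)\,dg_1dg_2,
\qquad K(g,g)=4\alpha\chi_F .
\end{equation}

We shall also need the wave function. Let $\phi(t)$, $t\ge0$, be the centered
Gaussian process with covariance $W(t+u)$, which represents the bath at time
zero. Let $z_g(X_0,\phi)$ be the partition function on $[0,T]$ with $X_0$ pinned,
field $g\phi$, and coupling $\alpha W_D$, where $W_D=W(t-u)-W(t+u)\ge0$. Gaussian
integration gives $Z_T(g,g')\propto\mathbb E[z_gz_{g'}]$. Under the weight
$z_g^2$, the two halves of the path are independent given $(X_0,\phi)$. Given the
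path, $\phi$ is Gaussian with covariance $W(t+u)$ and mean
$g\int W(t+|u|)X_udu$. Moreover
\begin{equation}\label{score}
K(g,g)=\mathrm{Var}\Big\langle g\iint W_DX_tX_u+\int\phi X\Big\rangle_{X_0,\phi},
\end{equation}
where the inner average is over the half-line.

This representation gives an infrared bound by Gaussian domination~\cite{FSS}.
For a shift $f$ with Cameron--Martin norm $|f|$, the Schwarz inequality yields
$\mathbb E[z_g(\phi+f)z_g(\phi-f)]\le e^{|f|^2/2}\mathbb E z_g^2$. Expand to second
order with $f=W(r+\cdot)$, for which $|f|^2=W(2r)$. This gives
\[
2\alpha\int_0^\infty\!\!\int_0^\infty W(r+t)W(r+u)[G(t-u)-G(t+u)]\,dt\,du\le W(2r).
\]
Keeping only $t,u\in[r,2r]$, we find $G(r)-G(2r)\lesssim r^{s-1}/\alpha$ for
$r\ge1$. A dyadic sum gives $G(r)\lesssim r^{s-1}/\alpha$. Since
$G(1)\ge e^{-\Delta}$, $\alpha_c$ is finite. From now on $\alpha\ge\alpha_c/2$, so
\begin{equation}\label{IR}
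G(t)\lesssim(1+|t|)^{s-1}.
\end{equation}

Three further estimates hold for all $s<1$. Put $\bar\chi(r)=\int_{-r}^rG$ with
$r\ge1$. Since $G(r/2)\le\bar\chi(r)/r$, the measure $\Pi$ in (d) has mass
$\lesssim\bar\chi r^{-s}$, and its moment of order $s/2$ is
$\lesssim\bar\chi r^{-s/2}$. Integrate (d) against $1$, as is done for lattice
models in Ref.~\cite{Panis1}. Then choose $r=(C\chi)^{1/s}$, so that $\Pi$ has mass
at most $1/2$, and integrate against the subadditive weight $\min\{|t|^{s/2},L\}$
with $L\to\infty$. The results are
\begin{equation}\label{tails}
\bar\chi(r)\ge\frac{\chi}{1+C\chi r^{-s}},\qquad
\int|t|^{s/2}G\,dt\lesssim\chi^{3/2}.
\end{equation}
For the third estimate, rescale time. This expresses $-\Delta\partial_\Delta\chi$
as $\chi+(1-s)\alpha\partial_\alpha\chi$, plus the derivative with respect to the
cutoff frequency, minus a nonnegative term from the length of the interval.
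Raising the cutoff adds the kernel $\alpha e^{-|t|}/2\le(1+s)\alpha W$, so
$-\Delta\partial_\Delta\chi\le\chi+2\alpha\partial_\alpha\chi$. Now (c) with $V=W$
gives $\chi^2\lesssim(1+\int G^2)(\chi+\partial_\alpha\chi)$. By Eq.~(\ref{IR}),
$\int G^2\lesssim\min_r(r+\chi r^{s-1})\lesssim\chi^{1/(2-s)}$. Integrating, we
obtain
\begin{equation}\label{poly}
s/\delta\le\chi\lesssim\delta^{-(2-s)/(1-s)} .
\end{equation}

We now prove Eq.~(\ref{main1}), so let $s<1/2$. The idea is that the spin looks
Gaussian to the slow modes of the bath. Let
$U_\ell=\frac12\int_0^{1/\ell}\omega^se^{-\omega|t|}d\omega$ and
$w_\ell=\int U_\ell=\ell^{-s}/s$. Equation~(\ref{IR}) gives
$GG\lesssim|t|^{2s-1}$, so by (c)
\begin{equation}\label{Rb}
\|R\|\lesssim\|G\|^2\ell^{s-1}\qquad\text{whenever }0\le V\lesssim U_\ell .
\end{equation}
Let $\chi_\ell$ be the susceptibility for the coupling $\alpha(W-U_\ell)$, and put
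$m=1/\chi$ and $m_\ell=1/\chi_\ell$. Switching on $U_\ell$ continuously and using
Eq.~(\ref{Rb}), we find
\begin{equation}\label{mass}
m_\ell=m+\alpha w_\ell+O(\ell^{s-1}).
\end{equation}
In particular $\chi_\ell\lesssim\ell^s$. Let $\mu_\ell$ be the first absolute
moment of the corresponding two-point function. By (b) and Eq.~(\ref{mass}),
$d\mu_\ell/d\ln\ell\le[2s+o(1)]\mu_\ell+C\ell^{1+s}$ as $\ell\to\infty$. Hence
$\mu_\ell\lesssim\ell^{1+s}$.

The first step is the asymptotic form of $\chi$. By (b),
$\partial_\alpha\chi_\ell$ equals $(1/s-w_\ell)\chi_\ell^2$ minus a nonnegative,
nondecreasing function of size $O(\chi_\ell^2)$. It follows that
$\partial_\alpha^2m_\ell\ge-C\ell^s$ in the sense of distributions. Apply this and
Eq.~(\ref{mass}) at $\alpha_c-\delta_1$, $\alpha_c-\delta$ and $\alpha_c$, where
$m=0$, with $\ell=\delta_1^{-2}$. For $\kappa(\delta)=m/\delta$ the result is
$\kappa(\delta)\le\kappa(\delta_1)+C\delta_1^{1-2s}$ when
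$\delta_1/2\le\delta\le\delta_1$. By iteration this holds for all
$\delta\le\delta_1$, so $\kappa(\delta)$ has a limit $\kappa$. Keeping only
$U_\ell$ in $\partial_\alpha\chi$ gives
$-\partial_\alpha m\ge w_\ell-C\ell^{s-1}$, which is positive for a fixed large
$\ell$. Therefore
\begin{equation}\label{chi}
\delta\chi\to1/\kappa,\qquad 0<\kappa<\infty .
\end{equation}
The corresponding exponent for lattice chains is due to Aizenman and
Fern\'andez~\cite{AF}. Panis~\cite{Panis2} obtained such a limit for the
high-dimensional Ising model by another method.

The second step is the two-point function in the presence of a jump in the
coupling. Fix $0<a<1/2$ and $M\ge1$, and put
\[
\alpha'=\alpha+a\delta,\qquad\xi=\delta^{-1/s},\qquad\ell=\xi/M .
\]
Let $S$ be one of $\emptyset,\mathbb R_-,\mathbb R_+,\mathbb R$, and let
$\lambda^2=\alpha'$ on $S$ and $\lambda^2=\alpha$ elsewhere. For $0\le\theta\le1$,
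let $G_S^\theta$ belong to $J=\lambda\lambda W-(1-\theta)\alpha U_\ell$. We claim
that as $\delta\to0$ the kernel $\delta\xi\,G_S^\theta(\xi x,\xi z)$ converges
weakly to
\begin{equation}\label{Gam}
\Gamma_S^\theta=\sum_{j\ge0}\Gamma^\theta(\kappa a1_S\Gamma^\theta)^j,\qquad
\frac1{\hat\Gamma^\theta(k)}=\kappa+c_s|k|^s+(1-\theta)\alpha_c\hat U_{1/M}(k),
\end{equation}
where $c_s=\pi\alpha_c/[2\sin(\pi s/2)]$. The kernel $\Gamma^\theta$ is the
resolvent of a jump process. It satisfies $0\le\Gamma^\theta\le\Gamma^1$ and
$\|\Gamma^\theta\|\le1/\kappa$.

To prove the claim, fix $N\ge M$ and put $n=\xi/N$. Write $J=J_0+V$ with
$J_0=\lambda\lambda(W-U_n)$, so that $0\le V\lesssim U_n$, and let $G_0$ belong to
$J_0$. Along the path $J_0+\vartheta V$, the defect $E=G-G_0-\vartheta G_0VG$ obeys
\[
\partial_\vartheta E=EVG+(1-\vartheta G_0V)R .
\]
Since $\|VG\|\lesssim N^s$, Gronwall's lemma and Eq.~(\ref{Rb}) give
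$\|E\|\le C_N\xi^{3s-1}=o(\chi_n)$. Let $h$ be a bounded function of $t/\xi$ and
$v=G_S^\theta h$. Then
\begin{equation}\label{SD}
v=G_0(h+Vv)+o(\chi_n),\qquad|v|\lesssim1/\delta,\qquad|Vv|\lesssim N^s .
\end{equation}
We test this against $f=f_0(t/\xi)/\xi$, with $f_0$ and $f_0'$ integrable. The bound
on $\mu_n$ shows that $G_0f$ differs from $f$ times the row integral of $G_0$ by
$O(\chi_n/N)$ in $L^1$. Together with (b), it also shows that this row integral
differs from $\chi_n(\lambda^2(t))$ by a function of $L^1$ norm
$O(\delta n\chi_n^2)$. Equations~(\ref{mass}) and (\ref{chi}) give
\[
m_n(\alpha)-m_n(\alpha')=\kappa a\delta+o(\delta),\qquad
\delta\chi_n=O(N^{-s}),\qquad\alpha w_n\chi_n=1+O(N^{-s}).
\]
Hence $m_nG_0f=f+\kappa a\delta\chi_n1_Sf+O(N^{-2s})+o(1)$ in $L^1$. Insert this in
Eq.~(\ref{SD}). For large $N$, the operator $V/\alpha w_n$ acts on $1_Sf$ as an
approximate identity, and we arrive at
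\[
\int v\,\big[m+\alpha(w_n-U_n)+(1-\theta)\alpha U_\ell-\kappa a\delta1_S\big]f
=\int fh+\text{error}.
\]
The error vanishes when $\delta\to0$ and then $N\to\infty$. In the same limit, and
in rescaled time, $\alpha(w_n-U_n)f/\delta$ tends in $L^1$ to $c_s|k|^sf_0$. Choose
$f_0=\Gamma^\theta f_1$ with $f_1$ smooth and compactly supported. Then every weak
limit $\bar v$ of $\delta v$ solves $\bar v=\Gamma^\theta(h+\kappa a1_S\bar v)$. The
only bounded solution is $\Gamma_S^\theta h$, which proves the claim. For
$S=\mathbb R$ and $\theta=1$ the total mass converges too, by Eq.~(\ref{chi}). So at
coupling $\alpha'$,
\begin{equation}\label{tight}
\lim_{L\to\infty}\limsup_{\delta\to0}\;\delta\int_{|t|>L\xi}G\,dt=0 .
\end{equation}

The third step is the fidelity. For any quantity $Y_S$ write
$\nabla Y=Y_{\mathbb R}-Y_{\mathbb R_-}-Y_{\mathbb R_+}+Y_\emptyset$, and let
$D^\theta=\lim_{T\to\infty}\nabla\ln Z_T$. Then $D^1=-2\ln F(\alpha,\alpha')$. At
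$\theta=0$ the susceptibility is $O(\ell^s)$, as in Eq.~(\ref{mass}), so the first
bound of Eq.~(\ref{Kb}) gives $D^0\lesssim M^{-2s}$. In between,
\begin{equation}\label{dD}
\partial_\theta D^\theta=\frac\alpha2\iint U_\ell(x-z)\,\nabla G^\theta(x,z)\,dx\,dz .
\end{equation}
On $|x|,|z|\le L\xi$ we may pass to the limit by Eqs.~(\ref{IR}) and (\ref{Gam}).
For $x>L\xi$, bound $|\nabla G^\theta|$ by the two increments caused by raising the
coupling on $\mathbb R_-$. By (b), each is at most
\[
C\delta\int_{y<0}\big[G(x-y)(WG)(z-y)+(WG)(x-y)G(z-y)\big]dy,
\]
with $G$ taken at $\alpha'$. This region therefore contributes
$\lesssim M^s\delta\int_{L\xi}^\infty(G+WG)$, which is small by Eq.~(\ref{tight}).
The other outer regions are symmetric to it. Thus Eq.~(\ref{dD}) converges
boundedly to $\frac{\alpha_c}2\iint U_{1/M}\nabla\Gamma^\theta$. Because
$\partial_\theta\Gamma^\theta=\alpha_c\Gamma^\theta U_{1/M}\Gamma^\theta$, this limit
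is the $\theta$-derivative of
\[
\mathcal D^\theta=\sum_{j\ge2}\frac{(\kappa a)^j}{2j}\int'
\prod_{i=1}^j\Gamma^\theta(x_i-x_{i+1})\,dx_1\cdots dx_j,\qquad x_{j+1}=x_1 .
\]
The prime means that the $x_i$ do not all have the same sign. One of the $j$ links
must lead from $\mathbb R_-$ to $\mathbb R_+$, and $\tau\Gamma^1(\tau)\le1/\kappa$
because $\Gamma^1$ is decreasing. So the $j$th integral is at most
$j\|\Gamma^\theta\|^{j-1}/\kappa$. The series converges, and $\mathcal D^0\to0$ as
$M\to\infty$. Letting $M\to\infty$, we conclude that
\begin{equation}\label{Flim}
\lim_{\delta\to0}[-2\ln F(\alpha,\alpha+a\delta)]=\mathcal D^1=a^2A+O(a^3),\qquad
A=\frac{\kappa^2}2\int_0^\infty\tau\,\Gamma^1(\tau)^2d\tau .
\end{equation}

The one-sided bounds of Eq.~(\ref{Kb}) allow us to exchange the limits $a\to0$ and
$\delta\to0$. On the square in Eq.~(\ref{FK}) they give
\[
K(g',g')-Ca\delta^{-2}\le K(g_1,g_2)\le K(g,g)+Ca\delta^{-2}.
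\]
With Eq.~(\ref{Flim}) this implies $\liminf\delta^2\chi_F(\alpha)\ge A-Ca$ and
$\limsup\delta^2\chi_F(\alpha')\le A+Ca$. Since $\alpha_c-\alpha'=(1-a)\delta$ and
$a$ is arbitrary, $\delta^2\chi_F\to A$.

It remains to evaluate $A$. Rescaling $\tau$ removes $\kappa$ and $c_s$, so we may
take $\hat\Gamma^1=1/(1+|k|^s)$. Rotating the contour gives
$\Gamma^1(\tau)=\int_0^\infty\rho(\omega)e^{-\omega\tau}d\omega$, with
\[
\rho(\omega)=\frac{\omega^s\sin(\pi s/2)}{\pi|1+\omega^se^{i\pi s/2}|^2},\qquad
\int_0^\infty\rho(\omega)\omega^{iy-1}d\omega=\frac{\sinh(\pi y/2)}{s\sinh(\pi y/s)} .
\]
Then $A=\frac12\iint\rho(\omega)\rho(\omega')(\omega+\omega')^{-2}d\omega\,d\omega'$.
As a function of $\ln(\omega/\omega')$, the kernel
$\omega\omega'/(\omega+\omega')^2$ has Fourier transform $\pi y/\sinh\pi y$.
Parseval's formula with $y=sx$ yields Eq.~(\ref{main1}).

We turn to Eq.~(\ref{main2}), with any $0<s<1$. The length equals
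$\int\sqrt{K(g,g)}\,dg$, and by Eq.~(\ref{Kb}) the range $\alpha<\alpha_c/2$
contributes a constant. For the lower bound consider the bath observable
$Q=\phi(r)/\sqrt{W(2r)}$. As $T\to\infty$,
\[
\langle Q^2\rangle=1+\frac\alpha{W(2r)}\mathrm{Var}\int W(r+|u|)X_udu,
\qquad
r^{-s}\bar\chi(r)\lesssim\langle Q^2\rangle-1\lesssim r^{-s}\chi .
\]
By (e) and Eq.~(\ref{IR}), $\langle Q^4\rangle\lesssim1$. Take two couplings with
$\chi(\alpha')=B\chi(\alpha)$, where $B$ is a large constant, and let
$r^s=\chi(\alpha')$. By Eq.~(\ref{tails}), the two values of $\langle Q^2\rangle$
differ by at least $c$. The Schwarz inequality bounds this difference by $C$ times
the distance between the normalized wave functions, and hence by $C$ times the
length of the curve between them. So the length grows by a fixed amount whenever
$\chi$ is multiplied by $B$. Since $\chi\ge s/\delta$, the lower bound follows.

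For the upper bound fix $\alpha_1$ close to $\alpha_c$, let
$\alpha\in[\alpha_c/2,\alpha_1]$, and put
\[
\Lambda=\ln\chi(\alpha_1),\qquad\tau_*=\chi(\alpha_1)^{3/s},\qquad
q=\frac{10}{1-s},\qquad n=\lceil\Lambda^q\rceil .
\]
Take $T>4\tau_*$. We call a quantity negligible if it is $O(e^{-c\Lambda^2})$, which
is smaller than any power of $1/\tau_*$. We split the variable in Eq.~(\ref{score})
into pieces and add their standard deviations.

Most pieces are elementary. By (e) and Eq.~(\ref{IR}), $\phi^{(j)}(t)$ is
sub-Gaussian on the scale $(1+t)^{-(1+s)/2-j}$ for $j=0,1,2$. Also
$|\langle X_t\rangle_{X_0,\phi}|\le G(t)+b(t)$, where $b=g\,G|\phi|$. H\"older's
inequality then bounds the $L^2$ norm of the linear term by
$C\int_0^\infty(1+t)^{-1-s}\min\{(1+t)^s,\chi\}dt\lesssim\Lambda$. Next take any set
of pairs $t<u$ in the quadratic term. The variance it contributes is its covariance
with its mirror image in $t=0$. By (b) and the monotonicity of $G$, the standard
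deviation is $\lesssim\iint W(u-t)G(t)$, integrated over that set. For the pairs
with $t<n$, with $t>\tau_*$, or with $u-t>t/2n$, Eqs.~(\ref{IR}) and (\ref{tails})
bound the total by $C\Lambda^{q+1}$.

The remaining short pairs carry the singularity. For $\ell=1,2,4,\dots$ with
$\tau=n\ell\le\tau_*$, divide $[\tau,2\tau)$ into $n$ blocks $[t_0,t_0+\ell)$. There
are $O(\Lambda^{q+1})$ blocks in all. For a given block, let $O$ be the part of the
quadratic term with $t$ in the block and $0<u-t\le\ell$. It depends only on the
spins in $I=[t_0,t_0+2\ell]$. We shall bound the fluctuation of
$\langle O\rangle_{X_0,\phi}$ by the response of $O$ to a fixed positive boundary
field. A relation of this kind was proved for planar random-cluster models by
Duminil-Copin and Manolescu~\cite{DCM}, using planar crossing estimates. The
difficulty here is that $\phi$ has both signs, so that (a) bounds
$\langle O\rangle$ only from above. We obtain the other bound by showing that
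$\phi$ changes the statistics of the surroundings of $I$ by at most a constant
factor.

By symmetry take $X_0=1$, and write $\nu_\phi$ for the half-line measure. Call
$\phi$ good if, for all $x\ge0$,
\[
|\phi(x)|+(1+x)|\phi'(x)|\le\Lambda(1+x)^{-(1+s)/2}(1+x/\tau_*)^{(1-s)/4}.
\]
A union bound over dyadic intervals shows that the other $\phi$ have negligible
probability. The field $\phi=0$ is good. For good $\phi$, Eq.~(\ref{IR}) gives
$b(x)\lesssim\Lambda(1+\min\{x,\tau\})^{(s-1)/2}$. Suppose that
$|k(u)|\lesssim(d+|u-t|)^{-1-s}$, with $t\in[\tau/2,3\tau]$ and
$1\le d\lesssim\tau$. Then (e) yields
\begin{equation}\label{lin}
\Big\|\int kX\Big\|_{L^p(\nu_\phi)}\lesssim\Lambda\,d^{-(1+s)/2},\qquad p=\Lambda^2 .
\end{equation}
By the Minkowski and Markov inequalities, weighted integrals of such functionals
obey the corresponding bound outside a set of negligible probability. The same is
true of suprema over $t\in I$, because the $t$-derivatives of the kernels used below
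satisfy the same hypothesis.

Let $I'$ be the interval concentric with $I$ of half-length $\ell'=\ell\sqrt n$. Let
$y$ be the path restricted to $I'$, and let
$h_y(x)=\alpha\int_{I'}W_D(x,u)y_udu$ be the field it exerts outside $I'$. The
density of the law of $y$ under $\nu_\phi$, relative to $\nu_0$, is proportional to
\[
\exp\Big(g\int_{I'}\phi y\Big)\,
\Big\langle\exp\Big(g\int_{x\notin I'}\phi X\Big)\Big\rangle_{0,y}.
\]
Switch on $\phi$ gradually in the second factor and apply (e). For two paths $y$ and
$\tilde y$, the logarithms of the density then differ by at most
\begin{equation}\label{ratio}
g\Big|\int_{I'}\phi(y-\tilde y)\Big|+\int_{x\notin I'}b\,(|h_y|+|h_{\tilde y}|)
+2\sum_{x\in\partial I'}b(x).
\end{equation}
With $d=1+\mathrm{dist}(x,I')$, Eq.~(\ref{lin}) bounds $h_y(x)$ by
$C\Lambda d^{-(1+s)/2}$ for $d\le\ell'$, and by
$C\Lambda\ell'^{(1+s)/2}d^{-1-s}$ for $d>\ell'$. So Eq.~(\ref{ratio}) is
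$\lesssim\Lambda^2(\ell'/\tau)^{(1-s)/2}\le\Lambda^{-1/2}$ on a set of paths whose
complement is negligible under both $\nu_\phi$ and $\nu_0$. Since the density has
mean one, it is at most $C$ on that set.

We now decouple $I$ from its surroundings. For small $c$, the kernel
$Y=c\,\ell^{-1-s}e^{-|t-u|/\ell}$ on $I\times I$ lies below $\alpha W_D$. Represent
this part of the coupling by an Ornstein--Uhlenbeck field $\zeta$ on $I$. Given $X$,
it is Gaussian with covariance $Y$ and mean $YX$. Given $\zeta$ and the path outside
$I$, the path in $I$ is a ferromagnet with coupling $\alpha W_D-Y$, pinned ends, and
field
\[
h=\zeta+g\phi+\alpha\int_{u\notin I}W_D(\cdot,u)X_udu .
\]
Let $O(h)$ be the mean of $O$ in this ferromagnet. It also depends on the two end
spins, which are part of $y$. By Eq.~(\ref{lin}) and the Gaussian tail of $\zeta$,
outside a set of negligible probability
\[
|h(t)|\le h_*(t)=C\Lambda[1+\mathrm{dist}(t,\partial I)]^{-(1+s)/2}.
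\]
In that case (a) gives $O(h)\le O_*$. Here $O_*$ is the mean of $O$ on $I$ with
coupling $\alpha W_D$, field $h_*$, and both ends pinned to $+1$. The nonnegative
variable $\Psi=\max\{O_*-O(h),0\}$, which is $\lesssim\tau_*$, therefore has mean
$O_*-\langle O\rangle_\phi$ up to a negligible error.

Given $X$, the field $h$ is the sum of three terms: a centered Ornstein--Uhlenbeck
process, a function of $y$ alone, and
$f=g\phi+\alpha\int_{u\notin I'}W_D(\cdot,u)X_udu$. Outside a set of negligible
probability, Eq.~(\ref{lin}) bounds the Cameron--Martin norm of $f$ by
\[
C\Big[\ell^s\int_I(f^2+\ell^2f'^2)\Big]^{1/2}
\lesssim\Lambda(\ell/\ell')^{(1+s)/2}\le\Lambda^{-3/2}.
\]
Adding or removing such a shift multiplies the Gaussian measure by a density that
exceeds $e$ only with negligible probability. It thus increases the mean of $\Psi$
by at most a factor $e$, plus a negligible term. Remove $f$, replace the law of $y$
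by its law at $\phi=0$, and restore $f$ with $\phi=0$. For every good $\phi$ we
obtain, up to negligible errors,
\begin{equation}\label{harnack}
0\le O_*-\langle O\rangle_\phi\le C\,(O_*-\langle O\rangle_0).
\end{equation}

The right-hand side is controlled by the derivative of a small free energy. Let
$\langle\cdot\rangle_I$ refer to the model on $I$ with coupling $\alpha W_D$, free
ends and no field, and define
\[
\Phi_I(g)=\ln\Big\langle1_{\{\text{both ends}=+1\}}\exp\int_Ih_*X\Big\rangle_I .
\]
The field $h_*$ does not depend on $g$. By (a),
$O_*-\langle O\rangle_0\le O_*-\langle O\rangle_I\le\partial_g\Phi_I$ and
$\Phi_I\ge-\ln4$. By (e) and Eq.~(\ref{IR}),
$\Phi_I\le\frac12\iint h_*Gh_*\lesssim\Lambda^2\ln(2\ell)\lesssim\Lambda^3$.
Equation~(\ref{harnack}) shows that the block has standard deviation at most
$C\partial_g\Phi_I$, plus a negligible term. Collecting all pieces,
\[
\sqrt{K(g,g)}\lesssim\Lambda^{q+1}+\sum_I\partial_g\Phi_I ,
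\]
uniformly in $T$. Integration up to $\sqrt{\alpha_1}$ bounds the length by
$C\Lambda^{q+4}$. By Eq.~(\ref{poly}),
$\Lambda\lesssim\ln[1/(\alpha_c-\alpha_1)]$, and Eq.~(\ref{main2}) is proved.

We finally compare these results with earlier work. A law
$\chi_F=\delta^{-x+o(1)}$ is compatible with Eq.~(\ref{main2}) only for $x=2$, the
value suggested by scaling~\cite{scaling}. No such law has to be assumed. The lower
bound gives $\limsup\delta^2\chi_F>0$. The upper bound and Markov's inequality show
that $\delta^2\chi_F$ is at most a power of $\ln(1/\delta)$ on all but a vanishing
fraction of each interval $[\delta,2\delta]$. For $s<1/2$, Eqs.~(\ref{main1}) and
(\ref{chi}) give $\chi_F\propto\chi^2$. The proportionality between $\chi_F$ and
$\chi$ proposed in Ref.~\cite{ZCW} therefore fails for the continuous bath. The
amplitude behaves as $A(s)\simeq s/48$ for small $s$. As a check on the formula,
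setting $s=2$ gives $1/32$, the value for a single oscillator whose squared
frequency vanishes linearly.

The fit of Ref.~\cite{ZCW} was made above $\alpha_c$, which our results do not
cover. We offer the following explanation of it only as a heuristic. In the
localized phase each oscillator is displaced in proportion to
$\langle\sigma_z\rangle\lambda_n/\omega_n$. This adds to $\chi_F$ a term
proportional to
$(\partial_\alpha\langle\sigma_z\rangle)^2\sum_n\lambda_n^2/\omega_n^2$, which
behaves as $|\delta|^{-1}$ if the order parameter grows as $|\delta|^{1/2}$. The sum
is finite for 16 modes but diverges for a continuous sub-Ohmic bath.

In summary, we have proved that the fidelity susceptibility of the sub-Ohmic
spin-boson model behaves as $A(s)(\alpha_c-\alpha)^{-2}$ below the transition for
$s<1/2$. The amplitude is independent of the tunneling and the cutoff, and it
provides a parameter-free test for numerical methods. For $1/2\le s<1$ the same
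exponent holds in the integrated sense of Eq.~(\ref{main2}), although the magnetic
exponents are not known exactly there. Whether $\delta^2\chi_F$ has a limit in that
range remains open.

\begin{thebibliography}{99}
\bibitem{note} The factors $t_{pq}=\tanh J_{pq}$ matter in the continuum limit, so
we recall the lattice statements and their proofs by random currents~\cite{Aiz}.
For $z$ in a set $S$, the Simon--Lieb inequality is
$G(z,b)-G_S(z,b)\le\sum_{q\in S,p\notin S}G_S(z,q)t_{qp}G(p,b)$. The left side is
the weight of a current with sources $\{z,b\}$ and a sourceless current on $S$ that
do not join $z$ to $b$ inside $S$. The cluster of $z$ in $S$ then has an odd
outgoing bond $qp$. Changing its parity gives the factor $t_{qp}$, and switching the
sources $\{z,q\}$ gives the bound.

The Aizenman--Graham inequality is
$-u_4\le\sum_{p,q}t_{pq}\langle X_xX_z;X_pX_q\rangle G(p,a)G(p,b)
+G(x,z)[G(x,a)G(x,b)+G(z,a)G(z,b)]$. Let $P(xa|zb)$ be the normalized weight of two
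currents with sources $\{x,a\}$ and $\{z,b\}$ that do not join $x$ to $z$. Switching
gives $\langle X_xX_z;X_aX_b\rangle=P(xa|zb)+P(xb|za)$ and
$-u_4/2=\sum_{\mathcal C}w(\mathcal C)[G(z,b)-G_{\mathcal C^c}(z,b)]$. Here
$w(\mathcal C)$ is the weight of the cluster $\mathcal C$ of $x$ for the sources
$\{x,a\}$ and $\emptyset$. Clusters containing $z$ contribute $G(x,z)G(z,a)G(z,b)$.
For the others use the Simon--Lieb inequality. Conditioning on the cluster of $z$
and switching gives
$\sum_{\mathcal C\ni p}w(\mathcal C)G_{\mathcal C^c}(z,q)\le P(xp|zq)G(p,a)$. Adding
the same bound with $x$ and $z$ exchanged proves the inequality.

For nearest neighbors $1-t_{pq}^2\simeq2\Delta\varepsilon$, so their part of
$\sum_{p,q}t_{pq}\langle X_xX_z;X_pX_q\rangle$ tends to $-4\Delta\partial_\Delta G$.
Finally, (b) with the bond $pq$ deleted gives
$\partial G(x,z)/\partial t_{pq}\le G(x,p)G(z,q)+G(x,q)G(z,p)$. Hence
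$-\partial_\Delta G\le2GG$, and the bound on $\|\Theta\|$ follows.
\end{thebibliography}

\end{document}
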